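# A Short Proof that Distance Covariance Detects Dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyons proved that distance covariance characterizes independence exactly on metric spaces of strong negative type, and that separable Hilbert spaces belong to this class. We give short proofs of these results under the original assumption of finite first moments. Distance covariance is the trace of the product of two integral operators that preserve bounded functions. Under strong negative type, both operators are positive. Thus, if the trace vanishes, so does the product, and applying the product to an indicator gives independence. No embedding of the metric spaces, tensor product, or vector-valued integral is needed.

*MSC:* 62H20, 51K99. *Key words:* distance covariance, independence, negative type, positive operator.

## 1. Introduction

Székely, Rizzo and Bakirov (2007) measured the dependence between two random vectors by their distance covariance, a quantity that vanishes only when the vectors are independent. Its definition can be phrased with distances alone, and Lyons (2013) determined the metric spaces in which it retains this property: those of "strong negative type" (his Theorem 3.11 and Proposition 3.15). He also settled a question of Kosorok (2009) by showing that separable Hilbert spaces are among them (his Theorem 3.16). Our aim is a simpler proof of these statements.

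Lyons embeds each of the two spaces in a Hilbert space and expresses distance covariance through a barycenter in the tensor product. He then modifies the embeddings so that their barycenter maps are injective on signed measures, and shows that this injectivity passes to the tensor product. See Lyons (2018) and Jakobsen (2017) for corrections and further details. Sejdinovic et al. (2013) translated the theory into the language of reproducing kernels, and in that language Gretton (2015) and Szabó and Sriperumbudur (2018) proved versions for bounded kernels. Guella (2022) recovers the characterization from a general theory of kernels on product spaces.

We work instead in $L^2$ of the joint distribution. There the two centered distances define operators $K$ and $L$, which are positive under the hypothesis of the theorem. Zero distance covariance then means that $LK=0$. If $g$ is the centered indicator of an event concerning $Y$, the equation $L(Kg)=0$ forces $Kg$ to be orthogonal to $g$. This in turn forces $g$ to be uncorrelated with every event concerning $X$, which is independence. Moments cause no trouble, because $g$ and $Kg$ are bounded.

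The ingredients have precedents. Lyons writes the distance covariance of a sample as the trace of a product of two matrices, in order to explain its sign. The use of the hypothesis on one space and then on the other comes from his Lemma 3.8. As we recall, his errata also use the triangle inequality to obtain bounded weights. Bergsma (2006) expanded the centered distance on the real line in eigenfunctions; see also Wang, Yan and Du (2023). The simplification here is that boundedness of $Kg$ lets the trace identity prove the whole theorem.

For Hilbert spaces, Lyons used a Gaussian version of Crofton's formula, a truncation, and the Cramér–Wold device; Janson (2019) gives another Gaussian proof. The shortest route known to us writes the norm as a mixture of Gaussian kernels, following Schoenberg (1938), and then proves that each Gaussian kernel separates measures (Guella, 2020, 2021; Ziegel, Ginsbourger and Dümbgen, 2022). We shorten this route by using all bandwidths together. The terms of the Taylor expansions then form a family of bounded functions closed under multiplication, so the monotone class theorem finishes the proof. Combining Taylor expansions with algebras of functions is an idea found in Christmann and Steinwart (2010) and Guella (2020).

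Section 2 defines the operators on arbitrary metric spaces. Section 3 proves sufficiency, necessity, and the result for Hilbert spaces, in that order. We quote two textbook theorems, the eigenfunction expansion of a symmetric kernel and the monotone class theorem, and state each where it is used. The remarks are not needed for the proofs.

## 2. Arbitrary Metric Spaces

Metric spaces carry their Borel $\sigma$-fields, and products carry product $\sigma$-fields. For the integrals below to make sense, each metric must be jointly measurable. We assume this throughout. It is automatic for separable spaces, the setting specified in Lyons (2018).

A finite signed measure $\sigma$ on $(\mathcal X,d)$ has a **finite first moment** if $\int d(o,x)\,d|\sigma|(x)<\infty$ for some $o\in\mathcal X$. In that case, put
$$D(\sigma):=\iint d(x,x')\,d\sigma(x)\,d\sigma(x').$$
Call $\sigma$ **balanced** if it has a finite first moment and $\sigma(\mathcal X)=0$. For a probability measure $\mu$ with finite first moment, put
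$$a_\mu(x):=\int d(x,x')\,d\mu(x'),\qquad d_\mu(x,x'):=d(x,x')-a_\mu(x)-a_\mu(x')+D(\mu).$$
The function $d_\mu$ is symmetric and has $\mu$-integral $0$ in each variable. The following bound is essentially the estimate behind Lemma 2.1 of Lyons (2013).

**Lemma 2.1.** *For all $x,x'\in\mathcal X$, we have $|d_\mu(x,x')|\le 2\min\{a_\mu(x),a_\mu(x')\}$.*

*Proof.* Integrating $|d(x,x')-d(x,u)|\le d(x',u)$ over $u$ with respect to $\mu$ gives $|d(x,x')-a_\mu(x)|\le a_\mu(x')$. Integrating this over $x$ gives $|a_\mu(x')-D(\mu)|\le a_\mu(x')$. Hence $|d_\mu(x,x')|\le 2a_\mu(x')$, and symmetry gives the other bound. ∎

In particular, $d_\mu(x,x')^2\le 4a_\mu(x)a_\mu(x')$, so $d_\mu\in L^2(\mu\times\mu)$.

Let $(\mathcal Y,d)$ be a second metric space. From now on, $\theta$ denotes a probability measure on $\mathcal X\times\mathcal Y$ whose marginals $\mu$ and $\nu$ have finite first moments. We write $z=(x,y)$ and $z'=(x',y')$ for points of the product, and regard the coordinates $X$ and $Y$ as random variables under $\theta$. The **distance covariance** of $\theta$ is
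$$\operatorname{dcov}(\theta):=\iint d_\mu(x,x')\,d_\nu(y,y')\,d\theta(z)\,d\theta(z').$$
It vanishes when $\theta=\mu\times\nu$, by Fubini's theorem.

On the real Hilbert space $L^2(\theta)$, define
$$Kf(z):=-\int d_\mu(x,x')f(z')\,d\theta(z'),\qquad Lf(z):=-\int d_\nu(y,y')f(z')\,d\theta(z').$$
Their kernels are symmetric and square-integrable, so $K$ and $L$ are bounded and self-adjoint.

Every symmetric kernel $k\in L^2(\theta\times\theta)$ has an expansion $k(z,z')=\sum_i\lambda_ie_i(z)e_i(z')$, convergent in $L^2(\theta\times\theta)$, where the $e_i$ form a finite or countable orthonormal family and the $\lambda_i$ are non-zero reals. This is the Hilbert–Schmidt theorem; see Reed and Simon (1980, Theorems VI.16, VI.22 and VI.23). Expand the kernel of $K$ in this way and take its inner product with the kernel of $L$. We get
$$Kf=\sum_i\lambda_i\langle f,e_i\rangle e_i,\qquad \operatorname{dcov}(\theta)=\sum_i\lambda_i\langle Le_i,e_i\rangle. \tag{2.1}$$

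The next lemma relates $K$ to the geometry of $\mathcal X$. By symmetry, it also holds for $L$ and $\mathcal Y$.

**Lemma 2.2.** *Let $f$ be a bounded measurable function on $\mathcal X\times\mathcal Y$. Then $Kf$ is bounded. Moreover, $\sigma_f(A):=\operatorname{Cov}\big(f,\mathbf 1_A(X)\big)$ defines a balanced measure on $\mathcal X$, and*
$$\langle Kf,f\rangle=-D(\sigma_f).$$

*Proof.* Lemma 2.1 gives $|Kf|\le 2D(\mu)\|f\|_\infty$.

Since $K$ is self-adjoint and $K1=0$, adding a constant to $f$ changes neither $\langle Kf,f\rangle$ nor $\sigma_f$. We may therefore assume that $f$ has mean $0$. Then $\sigma_f$ is the image of $f\,d\theta$ under $X$. It has total mass $0$ and satisfies $|\sigma_f|\le\|f\|_\infty\,\mu$, so it is balanced. Finally,
$$\langle Kf,f\rangle=-\iint d_\mu(x,x')\,d\sigma_f(x)\,d\sigma_f(x')=-D(\sigma_f),$$
because each term of $d_\mu-d$ depends on at most one variable and so integrates to $0$. ∎

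## 3. Spaces of Strong Negative Type

The space $\mathcal X$ has **negative type** if $D(\sigma)\le0$ for every finitely supported balanced $\sigma$. It has **strong negative type** if, in addition, $D(\mu_1-\mu_2)\ne0$ for all distinct probability measures $\mu_1,\mu_2$ with finite first moments. An equivalent condition is
$$D(\sigma)<0\quad\text{for every non-zero balanced }\sigma. \tag{3.1}$$

Clearly (3.1) implies strong negative type. For the converse, the Jordan decomposition shows that a non-zero balanced measure is a positive multiple of such a difference $\mu_1-\mu_2$. Take $n$ samples from each $\mu_j$, all independent, and give them weights $+1$ and $-1$, respectively. Applying negative type and taking expectations yields
$$n(n-1)\big[D(\mu_1)+D(\mu_2)\big]-2n^2\iint d(x,x')\,d\mu_1(x)\,d\mu_2(x')\le0.$$
Dividing by $n^2$ and letting $n\to\infty$ gives $D(\mu_1-\mu_2)\le 0$, and equality is excluded by hypothesis.

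We can now prove the main theorem.

**Theorem 3.1** (Lyons). *Let $\mathcal X$ and $\mathcal Y$ have strong negative type, and let $\theta$ have marginals $\mu,\nu$ with finite first moments. Then $\operatorname{dcov}(\theta)\ge0$, with equality iff $\theta=\mu\times\nu$.*

*Proof.* By Lemma 2.2 and (3.1), we have $\langle Kf,f\rangle\ge0$ and $\langle Lf,f\rangle\ge0$ for bounded $f$, hence for all $f\in L^2(\theta)$ by density. They also show that for bounded $f$,
$$\langle Kf,f\rangle=0\implies\operatorname{Cov}\big(f,\mathbf 1_A(X)\big)=0\ \text{ for all Borel }A\subseteq\mathcal X, \tag{3.2}$$
$$\langle Lf,f\rangle=0\implies\operatorname{Cov}\big(f,\mathbf 1_B(Y)\big)=0\ \text{ for all Borel }B\subseteq\mathcal Y. \tag{3.3}$$

In (2.1), then, every $\lambda_i$ is positive and every $\langle Le_i,e_i\rangle$ is non-negative, so $\operatorname{dcov}(\theta)\ge0$. Suppose that equality holds. Then $\langle Le_i,e_i\rangle=0$ for all $i$. The Cauchy–Schwarz inequality for the form $\langle L\,\cdot\,,\cdot\,\rangle$ gives $Le_i=0$, whence $LK=0$ by (2.1).

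Fix a Borel set $B\subseteq\mathcal Y$ and let $g:=\mathbf 1_B(Y)-\nu(B)$. The function $Kg$ is bounded by Lemma 2.2, and $L(Kg)=0$. Thus (3.3), applied to $Kg$, gives
$$\langle Kg,g\rangle=\operatorname{Cov}\big(Kg,\mathbf 1_B(Y)\big)=0.$$
Now (3.2), applied to $g$, gives for every Borel $A\subseteq\mathcal X$ that
$$\theta(A\times B)-\mu(A)\nu(B)=\operatorname{Cov}\big(g,\mathbf 1_A(X)\big)=0.$$
Hence $\theta=\mu\times\nu$. The converse was noted in Section 2. ∎

**Remark 3.2.** An argument from eigenfunction expansions would normally show that the $e_i$ span all centered square-integrable functions of $X$. Strong negative type does not give this directly, since $f\,d\mu$ need not have a finite first moment when $f\in L^2(\mu)$. The proof above avoids the question: it uses (3.1) only for measures with bounded density with respect to $\mu$ or $\nu$.

The hypothesis cannot be weakened for either space. The example below is that of Lyons (2013), and Lemma 2.2 does the computation.

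**Proposition 3.3** (Lyons). *Let $\mathcal Y$ have at least two points. If $\mathcal X$ does not have strong negative type, then $\operatorname{dcov}(\theta)=0$ for some non-product $\theta$ whose marginals have finite first moments. If $\mathcal X$ does not have negative type, there is also such a $\theta$ with $\operatorname{dcov}(\theta)<0$.*

*Proof.* Choose $y_1,y_2\in\mathcal Y$ at distance $r>0$. Given distinct probability measures $\mu_1,\mu_2$ on $\mathcal X$ with finite first moments, let
$$\theta:=\tfrac12\big(\mu_1\times\delta_{y_1}+\mu_2\times\delta_{y_2}\big),$$
which is not a product measure. Put $f:=\mathbf 1_{\{Y=y_1\}}-\mathbf 1_{\{Y=y_2\}}$. Then $\sigma_f=(\mu_1-\mu_2)/2$, and $-d_\nu(y,y')=(r/2)f(z)f(z')$ for $y,y'\in\{y_1,y_2\}$. By Lemma 2.2,
$$\operatorname{dcov}(\theta)=\frac r2\langle Kf,f\rangle=-\frac r8D(\mu_1-\mu_2).$$
If negative type fails, we can choose $\mu_1,\mu_2$ with $D(\mu_1-\mu_2)>0$. This proves the second assertion.

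For the first, it suffices to find a non-zero balanced measure on which $D$ vanishes. Since (3.1) fails, some non-zero balanced $\sigma$ has $D(\sigma)\ge0$. If $D(\sigma)>0$, take $\tau:=\delta_x-\delta_{x'}$ with $x\ne x'$, so that $D(\tau)<0$. The opposite signs show that $\sigma$ and $\tau$ are not proportional, so the segment joining them avoids the zero measure. Along that segment, $D$ is a polynomial that changes sign, and hence has a zero. ∎

We turn to Hilbert spaces. We use the monotone class theorem in the following form (Dellacherie and Meyer, 1978, Theorem I.21). Let $\mathcal V$ be a vector space of bounded real functions that contains the constants and is closed under bounded pointwise limits of sequences. If $\mathcal F\subseteq\mathcal V$ is closed under multiplication, then $\mathcal V$ contains every bounded function measurable for the $\sigma$-field generated by $\mathcal F$.

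**Theorem 3.4** (Lyons). *A separable Hilbert space $H$ has strong negative type.*

*Proof.* We may take the scalars to be real. Let $x_i$ be the coordinates of $x\in H$ in an orthonormal basis. For $t>0$ and a finite sequence of indices $w=(i_1,\dots,i_n)$ of length $|w|=n\ge0$, put
$$f_{w,t}(x):=x_{i_1}\cdots x_{i_n}\,e^{-t\|x\|^2}.$$
These functions are bounded. They are closed under multiplication, which concatenates the sequences and adds the values of $t$. They generate the Borel $\sigma$-field, because $x_i=f_{(i),1}(x)/f_{\varnothing,1}(x)$ and $H$ is separable.

Expanding $e^{2t\langle x,x'\rangle}$ gives
$$e^{-t\|x-x'\|^2}=\sum_w\frac{(2t)^{|w|}}{|w|!}\,f_{w,t}(x)f_{w,t}(x').$$
The absolute values of the terms sum to at most $1$, since $\sum_i|x_ix_i'|\le\|x\|\,\|x'\|$. Also, a change of variable shows that for some constant $c>0$,
$$\|x-x'\|=c\int_0^\infty\big(1-e^{-t\|x-x'\|^2}\big)\,t^{-3/2}\,dt.$$

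Let $\sigma$ be balanced, and integrate the last identity against $\sigma\times\sigma$. Fubini's theorem applies because $D(|\sigma|)<\infty$, and the term $1$ drops out because $\sigma(H)=0$. Inserting the series, we obtain
$$-D(\sigma)=c\int_0^\infty\sum_w\frac{(2t)^{|w|}}{|w|!}\Big(\int f_{w,t}\,d\sigma\Big)^2\,t^{-3/2}\,dt\ \ge\ 0.$$

Suppose that $D(\sigma)=0$. For each $w$, the integral $\int f_{w,t}\,d\sigma$ vanishes for almost every $t$. It is continuous in $t>0$ by dominated convergence, so it vanishes for every $t>0$. Apply the monotone class theorem to the family of all $f_{w,t}$ and the space of bounded Borel functions with $\sigma$-integral $0$. It gives $\sigma=0$, which proves (3.1). ∎

Together, Theorems 3.1 and 3.4 recover the answer to Kosorok's question: random variables with finite first moments in separable Hilbert spaces are independent iff their distance covariance is $0$.

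## References

Bergsma, W. (2006). On a new correlation coefficient, its orthogonal decomposition and associated tests of independence. arXiv:math/0604627.

Christmann, A. and Steinwart, I. (2010). Universal kernels on non-standard input spaces. *Advances in Neural Information Processing Systems* **23**.

Dellacherie, C. and Meyer, P.-A. (1978). *Probabilities and Potential*. North-Holland, Amsterdam.

Gretton, A. (2015). A simpler condition for consistency of a kernel independence test. arXiv:1501.06103.

Guella, J. C. (2020). On Gaussian kernels on Hilbert spaces and kernels on hyperbolic spaces. arXiv:2007.14697.

Guella, J. C. (2021). Generalization of the energy distance by Bernstein functions. arXiv:2102.00633.

Guella, J. C. (2022). Generalization of the HSIC and distance covariance using positive definite independent kernels. arXiv:2201.00852.

Jakobsen, M. E. (2017). *Distance Covariance in Metric Spaces: Non-Parametric Independence Testing in Metric Spaces*. Master's thesis, arXiv:1706.03490.

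Janson, S. (2019). On distance covariance in metric and Hilbert spaces. arXiv:1910.13358.

Kosorok, M. R. (2009). Discussion of: Brownian distance covariance. *Ann. Appl. Stat.* **3**, 1270–1278.

Lyons, R. (2013). Distance covariance in metric spaces. *Ann. Probab.* **41**, 3284–3305.

Lyons, R. (2018). Errata to "Distance covariance in metric spaces". *Ann. Probab.* **46**, 2400–2405.

Reed, M. and Simon, B. (1980). *Methods of Modern Mathematical Physics I: Functional Analysis*, revised ed. Academic Press, New York.

Schoenberg, I. J. (1938). Metric spaces and positive definite functions. *Trans. Amer. Math. Soc.* **44**, 522–536.

Sejdinovic, D., Sriperumbudur, B., Gretton, A. and Fukumizu, K. (2013). Equivalence of distance-based and RKHS-based statistics in hypothesis testing. *Ann. Statist.* **41**, 2263–2291.

Szabó, Z. and Sriperumbudur, B. K. (2018). Characteristic and universal tensor product kernels. *J. Mach. Learn. Res.* **18**; arXiv:1708.08157.

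Székely, G. J., Rizzo, M. L. and Bakirov, N. K. (2007). Measuring and testing dependence by correlation of distances. *Ann. Statist.* **35**, 2769–2794.

Wang, A., Yan, H. and Du, J. (2023). Interpretation and visualization of distance covariance through additive decomposition of correlations formula. arXiv:2305.14767.

Ziegel, J., Ginsbourger, D. and Dümbgen, L. (2022). Characteristic kernels on Hilbert spaces, Banach spaces, and on sets of measures. arXiv:2206.07588.
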